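\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Coll}{\mathrm{Coll}(\omega,{<}\kappa)}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Vitali sets, ultrafilters and the Bergman and Steinhaus properties\footnote{2020 AMS subject classification 03E25; 03E35, 20A15, 22C05. Keywords: Axiom of Choice, ultrafilters, products of finite groups, Bergman property, automatic continuity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show in $\ZF+\DC$ that a compact metrizable group without the Bergman property gives rise to a Vitali set. In the extension $L(\bbR)[U]$ of Solovay's model by a generic ultrafilter, it follows that every product of finite groups has the Bergman property. We also show that, in this model, a compact metrizable group has the Steinhaus property, or the automatic continuity property, exactly when it has finitely many irreducible representations of each degree. This settles, for all sequences of finite groups, the question of Thomas and Zapletal whether a nonprincipal ultrafilter on the integers suffices to make these properties fail for the product. Their consistency results were limited to rapidly growing sequences.
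\end{abstract}

Under the Axiom of Choice, the algebraic structure of an infinite product of finite groups can be far removed from its compact topology. The product of the groups $\SL(2,p)$ over all primes $p$, for instance, is the union of a strictly increasing sequence of subgroups \cite{SST}, and it has a discontinuous homomorphism into a Polish group \cite{Thomas}. Both constructions pass through an ultraproduct. Thomas and Zapletal \cite{TZ} asked whether, over Zermelo-Fraenkel set theory with Dependent Choice ($\ZF+\DC$), a nonprincipal ultrafilter on $\omega$ is sufficient for such behavior. Assuming the consistency of a strongly inaccessible cardinal, we answer this question for every sequence of finite groups, and in fact for every compact metrizable group. An ultrafilter is never sufficient for behavior of the first kind. It is sufficient for behavior of the second kind exactly when the group has infinitely many irreducible representations of the same degree.

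A \emph{length function} on a group $G$ is a map $\ell\colon G\to[0,\infty)$ satisfying $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. No continuity or measurability is assumed. The group has the \emph{Bergman property} (after \cite{Bergman}) if all of its length functions are bounded. Equivalently, $G$ is not the union of a strictly increasing sequence of subgroups, and each of its Cayley graphs has finite diameter. A subset of $G$ is \emph{countably syndetic} if countably many of its left translates cover $G$. A topological group has the \emph{Steinhaus property} \cite{RS} if, for some fixed $k$, the set $S^{k}$ is a neighborhood of $1$ whenever $S$ is symmetric and countably syndetic. It has the \emph{automatic continuity property} if all of its homomorphisms into separable topological groups are continuous. Our topological groups are Hausdorff.

The natural model in which to test the question is $L(\bbR)[U]$, where $L(\bbR)$ is Solovay's model \cite{Solovay} and $U$ is an ultrafilter added by forcing with $\cP(\omega)/\Fin$. Working under a large cardinal hypothesis, Thomas and Zapletal showed that in $L(\bbR)[U]$ the product of a sufficiently fast growing sequence of finite groups has the Bergman property, and that $\prod_{n}\SL(2,p_{n})$ has the Steinhaus property if the primes $p_{n}$ grow sufficiently fast. The growth condition comes from their use of a partition theorem of Di Prisco and Todorcevic \cite{DiPT}. The case of arbitrary sequences was left open, and as far as we know it has remained so. Theorems \ref{bergman} and \ref{steinhaus} below settle it. (The companion question in \cite{TZ}, whether an ultrafilter is necessary, is not considered here.)

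Our starting point is an idea of Larson and Zapletal \cite{LZ}. Write $E_{0}$ for the relation of having finite symmetric difference on $\cP(\omega)$. An \emph{$E_{0}$-selector} is a set containing exactly one member of each $E_{0}$-class. One exists if and only if there is a Vitali set (see \cite{LZ}), and by \cite{DiPT} there is none in $L(\bbR)[U]$. Given a discontinuous homomorphism between separable Banach spaces, Larson and Zapletal choose vectors which shrink rapidly while their images grow rapidly, and sum them over arbitrary subsets of $\omega$. The images of the sums tend to infinity along each $E_{0}$-class, and minimizing gives a selector. Rosendal (\cite{Ros19}, see also \cite{RosSua}) proved a noncommutative result of this type: if there is no Vitali set and $S$ is a symmetric countably syndetic subset of a Polish group, then $FS^{2}F$ is a neighborhood of $1$ for some finite set $F$. The balls of a length function need not be countably syndetic, however, so we apply the idea to the length function itself.

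Given a sequence $\langle g_{i}:i\in\omega\rangle$ in a group, a set $A\subseteq\omega$ and an $n\in\omega$, we write $\pi_{n}(A)$ for the product of the elements $g_{i}$ with $i\in A\cap n$, the indices increasing from left to right. The empty product is $1$.

\begin{lemma}[$\ZF$]\label{main}
Suppose that $\ell$ is a length function on a topological group $G$, that $\mathcal{F}$ is a proper filter on $\omega$ containing the cofinite sets, and that $\langle g_{i}:i\in\omega\rangle$ is a sequence in $G$ such that
\begin{enumerate}
\item\label{grow} for all $i\in\omega$, $\ell(g_{i})>i+2\sum_{j<i}\ell(g_{j})$;
\item\label{conv} for all $A\subseteq\omega$, $\langle\pi_{n}(A):n\in\omega\rangle$ converges along $\mathcal{F}$.
\end{enumerate}
Then there is an $E_{0}$-selector.
\end{lemma}

\begin{proof}
Let $\pi(A)$ be the limit in condition (\ref{conv}). Suppose that $A$ and $B$ are distinct and $E_{0}$-equivalent, and let $i$ be the largest element of their symmetric difference. We may assume that $i\in A$. Put $t=\pi_{i}(A)\,g_{i}\,\pi_{i}(B)^{-1}$. Then $\pi_{n}(A)=t\,\pi_{n}(B)$ for all $n>i$, so $\pi(A)=t\,\pi(B)$. By condition (\ref{grow}),
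\[
\ell(\pi(A))+\ell(\pi(B))\geq\ell(t)\geq\ell(g_{i})-\ell(\pi_{i}(A))-\ell(\pi_{i}(B))>i.
\]
For an $E_{0}$-class $e$ and an $m\in\omega$, let $e_{m}=\{A\in e:\ell(\pi(A))\leq m\}$. The inequality shows that two members of $e_{m}$ can differ only below $2m$, so $e_{m}$ is finite. From each class $e$, select the lexicographically first member of the first nonempty set $e_{m}$.
\end{proof}

Condition (\ref{conv}) can be arranged either by completeness or by compactness. In the second case an ultrafilter is used to produce the limits.

\begin{theorem}[$\ZF+\DC$]\label{local}
Suppose that there is no $E_{0}$-selector, and that $G$ is a topological group such that either
\begin{itemize}
\item $G$ is completely metrizable, or
\item $G$ is locally compact and there is a nonprincipal ultrafilter on $\omega$.
\end{itemize}
Then every length function on $G$ is bounded on some neighborhood of $1$.
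\end{theorem}

\begin{proof}
Suppose that $\ell$ is unbounded on every neighborhood of $1$. Using $\DC$, we choose a sequence $\langle g_{i}:i\in\omega\rangle$ as in Lemma \ref{main}. Once the elements $g_{j}$ for $j<i$ have been chosen, the finite set $P_{i}=\{\pi_{i}(A):A\subseteq\omega\}$ is determined. We then define a neighborhood $N_{i}$ of $1$, and take $g_{i}\in N_{i}$ satisfying condition (\ref{grow}).

In the first case, fix a complete compatible metric $d$, not necessarily invariant, and let
\[N_{i}=\{g\in G:d(hg,h)<2^{-i}\text{ for all }h\in P_{i}\}.\]
Each sequence $\langle\pi_{n}(A):n\in\omega\rangle$ is then Cauchy, so condition (\ref{conv}) holds for the cofinite filter.

In the second case, fix an open neighborhood $O$ of $1$ with compact closure, and let $N_{i}=\{g\in G:P_{i}g\subseteq O\}$. By induction $P_{i}\subseteq O$, so $N_{i}$ is a neighborhood of $1$. All of the products $\pi_{n}(A)$ lie in a compact set, so condition (\ref{conv}) holds for any nonprincipal ultrafilter.

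In either case Lemma \ref{main} gives an $E_{0}$-selector, a contradiction.
\end{proof}

A Polish group $G$ has \emph{property (OB)} if for each neighborhood $N$ of $1$ there are a finite set $F$ and a $k\in\omega$ with $G=(FN)^{k}$. This is one of the equivalent forms of the topological Bergman property studied in \cite{Ros09}. Compact groups satisfy the condition with $k=1$.

\begin{corollary}[$\ZF+\DC$]\label{ob}
If there is no $E_{0}$-selector, then a Polish group has the Bergman property if and only if it has property (OB). In particular, every compact metrizable group then has the Bergman property.
\end{corollary}

\begin{proof}
A length function which is bounded on $N$ is bounded on each set $(FN)^{k}$ with $F$ finite. So property (OB) implies the Bergman property, by Theorem \ref{local}.

For the converse, let $N$ be a symmetric open neighborhood of $1$ and let $\{q_{n}:n\in\omega\}$ be dense in $G$, so that $G=\bigcup_{n}q_{n}N$. Give weight $1$ to the members of $N$ and weight $n+1$ to $q_{n}^{\pm1}$, and let $\ell(g)$ be the least total weight of a word with value $g$. This is a length function. If it is bounded by $k$, then $G=(FN)^{k}$ for $F=\{1\}\cup\{q_{n}^{\pm1}:n<k\}$.
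\end{proof}

We now fix the model. Let $\kappa$ be strongly inaccessible in a model $V$ of $\ZFC$, let $V^{*}$ be a generic extension of $V$ by $\Coll$, and let $L(\bbR)$ be computed in $V^{*}$. We treat $\cP(\omega)/\Fin$ as the set of infinite subsets of $\omega$ ordered by almost containment, and let $U$ be generic for it over $L(\bbR)$. Since the forcing is $\sigma$-closed and $L(\bbR)$ satisfies $\DC$, the model $L(\bbR)[U]$ satisfies $\ZF+\DC$, it has the same reals as $V^{*}$, and in it $U$ is a nonprincipal ultrafilter.

\begin{theorem}\label{bergman}
In $L(\bbR)[U]$, every compact group has the Bergman property, and so does every product of finite groups, over any index set.
\end{theorem}

\begin{proof}
By the theorem of Di Prisco and Todorcevic, there is no $E_{0}$-selector in $L(\bbR)[U]$. A compact group is covered by finitely many translates of any neighborhood of $1$, so the first assertion follows from the second case of Theorem \ref{local}. In a product of finite groups, every sequence converges along $U$, coordinate by coordinate. Given an unbounded length function on the product, we could use $\DC$ to choose a sequence satisfying condition (\ref{grow}) of Lemma \ref{main}. Condition (\ref{conv}) would hold for $U$, giving a selector.
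\end{proof}

For the Steinhaus and automatic continuity properties the answer depends on the group. In harmonic analysis a compact group is called \emph{tall} if, up to equivalence, it has only finitely many continuous irreducible unitary representations of each degree. In what follows $\mu$ is the Haar probability measure of the group under discussion, and a set is \emph{null} if it is contained in a Borel set of measure $0$. The facts from representation theory that we use can be found in \cite{Folland}. The conclusion of the next lemma is known in $\ZFC$ (see \cite{HK}); the point here is that one ultrafilter on $\omega$ is enough.

\begin{lemma}[$\ZF+\DC$]\label{nottall}
Suppose that there is a nonprincipal ultrafilter on $\omega$, and that $G$ is a compact metrizable group which is not tall. Then $G$ has a discontinuous homomorphism into some unitary group $\mathrm{U}(d)$.
\end{lemma}

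\begin{proof}
Let $\rho_{n}\colon G\to\mathrm{U}(d)$ ($n\in\omega$) be pairwise inequivalent continuous irreducible representations. Their characters $\chi_{n}$ are orthonormal, so $\int_{B}\chi_{n}\,d\mu\to0$ for each Borel set $B$. Let $\langle B_{k}:k\in\omega\rangle$ be a decreasing base of open neighborhoods of $1$. For each $k$ and each infinite $a\subseteq\omega$, there is a $g\in B_{k}$ such that $\operatorname{Re}\chi_{n}(g)\leq d/2$ for infinitely many $n\in a$. Indeed, otherwise Fatou's lemma would give
\[\liminf_{n\in a}\int_{B_{k}}\operatorname{Re}\chi_{n}\,d\mu\geq\frac{d}{2}\,\mu(B_{k})>0.\]
By $\DC$ there are infinite sets $a_{0}\supseteq a_{1}\supseteq\cdots$ and points $g_{k}\in B_{k}$ such that $\operatorname{Re}\chi_{n}(g_{k})\leq d/2$ for all $n\in a_{k}$. Let $a$ be an infinite set almost contained in every $a_{k}$. Using a bijection between $\omega$ and $a$, we get a nonprincipal ultrafilter containing $a$. The pointwise limit $\rho$ of the maps $\rho_{n}$ along this ultrafilter is a homomorphism into $\mathrm{U}(d)$. It is discontinuous, since $g_{k}\to1$ while $\operatorname{Re}\operatorname{tr}\rho(g_{k})\leq d/2$ for all $k$.
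\end{proof}

We will show that in $L(\bbR)[U]$ this is the only obstruction. Tallness enters through the following lemma, a limiting form of Gowers's estimate for quasirandom groups \cite{Gowers}.

\begin{lemma}[$\ZFC$]\label{mix}
Suppose that $G$ is a tall compact metrizable group, and that $f_{k},g_{k},h_{k}\colon G\to[0,1]$ $(k\in\omega)$ are Borel functions converging weakly in $L^{2}(\mu)$ to Borel functions $f,g,h\colon G\to[0,1]$, respectively. Then for every Borel set $S\subseteq G^{2}$,
\[
\iint_{S}f_{k}(x)g_{k}(y)h_{k}(xy)\,d\mu(x)\,d\mu(y)\longrightarrow\iint_{S}f(x)g(y)h(xy)\,d\mu(x)\,d\mu(y).
\]
\end{lemma}

\begin{proof}
The integrands are bounded by $1$, and $S$ can be approximated in measure by finite disjoint unions of Borel rectangles. So we may assume that $S=B\times C$. Multiplying $f_{k}$ and $f$ by the indicator function $\one_{B}$, and $g_{k}$ and $g$ by $\one_{C}$, we may further assume that $S=G^{2}$. The left side is then $\int(f_{k}*g_{k})h_{k}\,d\mu$, so it is enough to show that $f_{k}*g_{k}\to f*g$ in the norm of $L^{2}(\mu)$.

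Let $\rho$ range over representatives of the continuous irreducible unitary representations of $G$, let $d_{\rho}$ be the degree of $\rho$, and write $\hat{u}(\rho)=\int u(x)\rho(x)\,d\mu(x)$. Then $\widehat{u*v}(\rho)=\hat{u}(\rho)\hat{v}(\rho)$ and $\|u\|_{2}^{2}=\sum_{\rho}d_{\rho}\|\hat{u}(\rho)\|^{2}$, where matrices carry the Hilbert-Schmidt norm. If $\|u\|_{2},\|v\|_{2}\leq1$, then $\|\hat{v}(\rho)\|^{2}\leq1/d_{\rho}$, so for each positive integer $D$,
\[
\sum_{d_{\rho}>D}d_{\rho}\|\widehat{u*v}(\rho)\|^{2}\leq\frac{1}{D}\sum_{\rho}d_{\rho}\|\hat{u}(\rho)\|^{2}\leq\frac{1}{D}.
\]
There are only finitely many $\rho$ with $d_{\rho}\leq D$, and for each of them weak convergence gives $\hat{f}_{k}(\rho)\hat{g}_{k}(\rho)\to\hat{f}(\rho)\hat{g}(\rho)$. Hence $\limsup_{k}\|f_{k}*g_{k}-f*g\|_{2}^{2}\leq4/D$ for every $D$.
\end{proof}

Call a model between $V$ and $V^{*}$ \emph{small} if it is a generic extension of $V$ by a partial order of cardinality less than $\kappa$. We need the following standard facts (see \cite{Solovay} and \cite[Chapter 26]{Jech}).
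\begin{itemize}
\item[(S1)] Each real of $V^{*}$ belongs to a small model, and the reals of a small model form a countable set in $V^{*}$. If $M$ is small and $Q$ is a partial order of cardinality less than $\kappa$ in $M$, then $\cP(Q)\cap M$ is countable in $V^{*}$, and $M[H]$ is small for each $M$-generic $H\subseteq Q$ in $V^{*}$.
\item[(S2)] Suppose that $M$ is small and that $D\subseteq\cP(\omega)$ is nonempty and definable in $V^{*}$ from parameters in $M$. Then $M$ contains a partial order $Q$ of cardinality less than $\kappa$ and a $Q$-name $\tau$ such that $\tau_{H}\in D$ for every $M$-generic $H\subseteq Q$ in $V^{*}$.
\item[(S3)] Each element of $L(\bbR)$ is definable in $V^{*}$ from a real and an ordinal. In $L(\bbR)$, every subset of a Polish space is measurable for every Borel probability measure.
\end{itemize}
For (S2), recall that $V^{*}$ is an extension of every small model by the homogeneous forcing $\Coll$. Take a name $\tau$ for a member of $D$ in an initial segment of the collapse over $M$, and restrict to a condition forcing that $\Coll$ forces $\tau$ to satisfy the definition of $D$.

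Under $\DC$, a compact metrizable group is isomorphic to one whose underlying space is a closed subset of $[0,1]^{\omega}$. We consider only groups of this form. Such a group is coded, together with its Haar measure, by a real, and so is any sequence of its continuous representations. The models $V^{*}$, $L(\bbR)$ and $L(\bbR)[U]$ therefore have the same such groups, and agree about which are tall. A point of $G$ or $G^{2}$ is \emph{random} over a model $M$ containing a code for $G$ if it avoids all null Borel sets coded in $M$. If $(x_{0},x_{1})$ is random over $M$, then so are $x_{0}$, $x_{1}$ and $x_{0}x_{1}$, since the two projections and the multiplication map carry $\mu\times\mu$ to $\mu$.

The only property of a selective ultrafilter $U_{0}$ that we use is this: whenever $b_{k}\in U_{0}$ for all $k\in\omega$, there is a set $\{n_{0}<n_{1}<\cdots\}\in U_{0}$ with $n_{k}\in b_{k}$ for all $k$. Ultrafilters generic for $\cP(\omega)/\Fin$ are selective (see \cite{Mathias}).

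\begin{lemma}\label{three}
In $V^{*}$, suppose that $G$ is a tall compact metrizable group coded in a small model $M$, and that $U_{0}$ is a selective ultrafilter of $M$. Let $(x_{0},x_{1})\in G^{2}$ be random over $M$, and let $x_{2}=x_{0}x_{1}$. For each $i<3$, let $a_{i}\in M[x_{i}]$ be a subset of $\omega$ having infinite intersection with every member of $U_{0}$. Then $a_{0}\cap a_{1}\cap a_{2}$ is infinite.
\end{lemma}

\begin{proof}
As $x_{i}$ is random over $M$, there is a sequence $\langle A^{i}_{n}:n\in\omega\rangle$ of Borel subsets of $G$, coded in $M$, such that $a_{i}=\{n:x_{i}\in A^{i}_{n}\}$. Let $\langle\varphi_{j}:j\in\omega\rangle\in M$ list the polynomials with rational coefficients in the coordinate functions of $[0,1]^{\omega}$. These span a dense subspace of $L^{2}(\mu)$, both in $M$ and in $V^{*}$.

Work first in $M$. By weak compactness, the indicator functions of the sets $A^{i}_{n}$ converge weakly along $U_{0}$ to a Borel function $f^{i}\colon G\to[0,1]$. Let $Z^{i}$ be the zero set of $f^{i}$. Then $\mu(A^{i}_{n}\cap Z^{i})$ converges to $0$ along $U_{0}$. By selectivity there is a set $b=\{n_{0}<n_{1}<\cdots\}\in U_{0}$ such that, for all $i<3$ and all $j\leq k<\omega$,
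\[
\Bigl|\int\varphi_{j}\cdot(\one_{A^{i}_{n_{k}}}-f^{i})\,d\mu\Bigr|<2^{-k}
\qquad\text{and}\qquad
\mu(A^{i}_{n_{k}}\cap Z^{i})<2^{-k}.
\]
These inequalities remain true in $V^{*}$, where we now work.

By the second inequality and the Borel-Cantelli lemma, the points of $Z^{i}$ which lie in $A^{i}_{n}$ for infinitely many $n\in b$ form a null set, and this set is coded in $M$. Since $x_{i}$ is random and $a_{i}\cap b$ is infinite, $x_{i}\notin Z^{i}$. Thus the function $F(x,y)=f^{0}(x)f^{1}(y)f^{2}(xy)$ is positive at $(x_{0},x_{1})$.

For $m\in\omega$, let $S_{m}$ be the set of pairs $(x,y)$ for which there is no $k\geq m$ with $x\in A^{0}_{n_{k}}$, $y\in A^{1}_{n_{k}}$ and $xy\in A^{2}_{n_{k}}$. By the first inequality, the indicator function of $A^{i}_{n_{k}}$ converges weakly to $f^{i}$ as $k\to\infty$. Lemma \ref{mix} then shows that the integral of $F$ over $S_{m}$ is $0$. So $\{(x,y)\in S_{m}:F(x,y)>0\}$ is a null Borel set coded in $M$, and it follows that $(x_{0},x_{1})\notin S_{m}$. That is, $n_{k}\in a_{0}\cap a_{1}\cap a_{2}$ for some $k\geq m$.
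\end{proof}

Although $L(\bbR)[U]$ contains nonmeasurable sets, Lemma \ref{three} gives a Steinhaus theorem for arbitrary subsets of its tall groups.

\begin{theorem}\label{product}
The following holds in $L(\bbR)[U]$. If $G$ is a tall compact metrizable group and $X_{0},X_{1}\subseteq G$ are not null, then there is a nonempty open set $O\subseteq G$ such that $O\setminus X_{0}X_{1}$ is null. Consequently, $(X_{0}X_{1})(X_{0}X_{1})^{-1}$ is a neighborhood of $1$.
\end{theorem}

\begin{proof}
We work in $V^{*}$, and write $\Vdash$ for the forcing relation of $\cP(\omega)/\Fin$ over $L(\bbR)$. Fix $G$, names $\dot{X}_{0},\dot{X}_{1}\in L(\bbR)$ and a condition $a$ forcing that they are nonnull subsets of $G$. Let $\dot{X}_{2}\in L(\bbR)$ be a name for $G\setminus\dot{X}_{0}\dot{X}_{1}$. For the first assertion, it suffices to find a nonempty open set $O$ and a condition below $a$ forcing that $O\cap\dot{X}_{2}$ is null.

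By (S1) and (S3), there is a small model $M$ containing $a$, a code for $G$, and parameters defining the three names. Passing to a generic extension by the $\cP(\omega)/\Fin$ of this model, we may assume that $M$ has a selective ultrafilter $U_{0}$ with $a\in U_{0}$. Let $P$ be the set of infinite subsets of $\omega$ which are almost contained in every member of $U_{0}$. Since $U_{0}$ is countable, $P$ is nonempty and belongs to $L(\bbR)$. For $i<3$ and $x\in G$, let
\[
D_{i}(x)=\{b\in P:b\Vdash\check{x}\in\dot{X}_{i}\},
\qquad
Y_{i}=\{x\in G:D_{i}(x)\neq\emptyset\}.
\]
Every member of $P$ is below $a$, and $P$ is closed under strengthening conditions. Hence every member of $P$ forces $\dot{X}_{i}\subseteq\check{Y}_{i}$. The sets $Y_{i}$ are in $L(\bbR)$, so they are measurable, and it follows that $Y_{0}$ and $Y_{1}$ have positive measure.

We claim that no pair $(x_{0},x_{1})\in Y_{0}\times Y_{1}$ with $x_{0}x_{1}\in Y_{2}$ is random over $M$. Suppose that $(x_{0},x_{1})$ is a counterexample, and let $x_{2}=x_{0}x_{1}$. Each model $M[x_{i}]$ is small, and $D_{i}(x_{i})$ is a nonempty set definable from parameters in $M[x_{i}]$. Let $Q_{i}$ and $\tau^{i}$ be given by (S2) for this model and this set. For $q\in Q_{i}$, define in $M[x_{i}]$ the set
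\[
a_{i}(q)=\{n\in\omega:\text{some }q'\leq q\text{ forces in }Q_{i}\text{ that }n\in\tau^{i}\}.
\]
By (S1) there is an $M[x_{i}]$-generic filter $H$ containing $q$, and $a_{i}(q)$ contains $\tau^{i}_{H}$, which is a member of $P$. So $a_{i}(q)$ has infinite intersection with every member of $U_{0}$. By Lemma \ref{three}, given $m\in\omega$ and conditions $q_{i}\in Q_{i}$ ($i<3$), there are a single $n>m$ and conditions $q_{i}'\leq q_{i}$ such that each $q_{i}'$ forces $n\in\tau^{i}$.

For each $i$, only countably many dense subsets of $Q_{i}$ lie in $M[x_{i}]$. Build descending sequences in $Q_{0}$, $Q_{1}$ and $Q_{2}$ simultaneously, alternating the step just described with steps meeting these dense sets. The sequences generate $M[x_{i}]$-generic filters $H_{i}$ such that
\[c=\tau^{0}_{H_{0}}\cap\tau^{1}_{H_{1}}\cap\tau^{2}_{H_{2}}\]
is infinite. Since $\tau^{i}_{H_{i}}\in D_{i}(x_{i})$ for each $i$, the condition $c$ forces that $x_{0}\in\dot{X}_{0}$, that $x_{1}\in\dot{X}_{1}$ and that $x_{0}x_{1}\notin\dot{X}_{0}\dot{X}_{1}$. This contradiction proves the claim.

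Let $u=\one_{Y_{0}}*\one_{Y_{1}}$. As a convolution of two functions in $L^{2}(\mu)$, $u$ is continuous, and its integral is $\mu(Y_{0})\mu(Y_{1})>0$. So $O=\{z\in G:u(z)>0\}$ is open and nonempty. By (S1), almost every pair is random over $M$. The claim therefore gives
\[
\int_{Y_{2}}u\,d\mu=(\mu\times\mu)\bigl(\{(x,y)\in Y_{0}\times Y_{1}:xy\in Y_{2}\}\bigr)=0.
\]
Thus $O\cap Y_{2}$ is null, and any member of $P$ forces that $O\cap\dot{X}_{2}$ is null.

For the second assertion, work in $L(\bbR)[U]$ and let $T=X_{0}X_{1}$. If $g\in OO^{-1}$, then $gO\cap O$ is a nonempty open set, and almost all of its points lie in $gT\cap T$. Hence $OO^{-1}\subseteq TT^{-1}$.
\end{proof}

\begin{theorem}\label{steinhaus}
In $L(\bbR)[U]$, the following are equivalent for every compact metrizable group $G$.
\begin{enumerate}
\item $G$ is tall.
\item $G$ has the Steinhaus property.
\item $G$ has the automatic continuity property.
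\item Every homomorphism from $G$ into a group $\mathrm{U}(d)$ is continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $G$ is tall and that $S\subseteq G$ is symmetric and countably syndetic. By $\DC$ a countable union of null sets is null, so $S$ is not null. By Theorem \ref{product}, $S^{4}$ is a neighborhood of $1$. So (1) implies (2).

That (2) implies (3) is due to Rosendal and Solecki \cite{RS}. We recall the argument, which needs only countable choice. Let $k$ witness the Steinhaus property, let $h$ be a homomorphism from $G$ into a separable group $K$, and let $N$ be a symmetric open neighborhood of $1$ in $K$. Cover $K$ by countably many left translates of $N$. If one of these translates contains a point $h(g)$, then its preimage is contained in $g\,h^{-1}(N^{2})$. So $h^{-1}(N^{2})$ is symmetric and countably syndetic, and $h^{-1}(N^{2k})$ is a neighborhood of $1$. As $N$ was arbitrary, $h$ is continuous.

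Statement (4) is a special case of (3), and it implies (1) by Lemma \ref{nottall}.
\end{proof}

Theorem \ref{product} also shows that in $L(\bbR)[U]$ every subgroup of a tall compact metrizable group is either null or open. So an ultrafilter on $\omega$ does not suffice to construct a nonmeasurable subgroup in every infinite compact group (see \cite{HHM} for this problem in $\ZFC$).

It remains to say which products of finite groups are tall. For a finite group $H$, let $m(H)$ be the least degree of a nontrivial irreducible complex representation of $H$, with $m(H)=\infty$ if $H$ is trivial. The continuous irreducible representations of $\prod_{n}H_{n}$ are the tensor products of irreducible representations of the factors, all but finitely many of them trivial. Hence $\prod_{n}H_{n}$ is tall if and only if $m(H_{n})\to\infty$. If this condition fails, then by Lemma \ref{nottall} any nonprincipal ultrafilter on $\omega$ destroys the automatic continuity property of the product, and with it the Steinhaus property. Theorems \ref{bergman} and \ref{steinhaus} give the rest of the answer.

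\begin{corollary}\label{final}
If $\ZFC$ with a strongly inaccessible cardinal is consistent, then so is $\ZF+\DC$ together with all of the following:
\begin{itemize}
\item $\omega$ carries a nonprincipal ultrafilter;
\item every product of finite groups has the Bergman property;
\item for every sequence $\langle H_{n}:n\in\omega\rangle$ of finite groups with $m(H_{n})\to\infty$, the group $\prod_{n}H_{n}$ has the Steinhaus and automatic continuity properties.
\end{itemize}
\end{corollary}

By a theorem of Frobenius, $m(\SL(2,p))\geq(p-1)/2$. The same bound holds for $\SL(d,p)$ with $d>2$, as this group is generated by copies of $\SL(2,p)$. So the last item covers $\prod_{n}\SL(d,p_{n})$ for every $d\geq2$ and every strictly increasing sequence of primes, including the sequence of all primes.

Our results also hold in the large cardinal setting of \cite{TZ}. If there is a supercompact cardinal, then the $L(\bbR)$ of $V$ is elementarily equivalent to a Solovay model \cite{SW}, so Theorems \ref{bergman}, \ref{product} and \ref{steinhaus} are true in its $\cP(\omega)/\Fin$-extensions. Corollary \ref{ob} applies to every model of $\ZF+\DC$ without Vitali sets. One example is the recent model of Kowalczyk and Zapletal \cite{KZ}, which satisfies a large fragment of the Boolean Prime Ideal Theorem (see also \cite{Zap}).

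The selection procedure in Lemma \ref{main} is the one from \cite{LZ}. The strategy in Theorem \ref{product}, of fixing an ultrafilter in a small model and amalgamating conditions below it which come from several generic extensions, follows the balanced forcing method of \cite{GST}. Here the three extensions are far from mutually generic, since any two of $x_{0}$, $x_{1}$ and $x_{0}x_{1}$ determine the third, and Lemma \ref{three} takes the place of mutual genericity.

Two questions are left open by these arguments.
\begin{enumerate}
\item In $\ZF+\DC$, does the failure of the Steinhaus property for $\prod_{p}\SL(2,p)$ yield an $E_{0}$-selector?
\item In $L(\bbR)[U]$, are the Steinhaus and automatic continuity properties equivalent for all Polish groups?
\end{enumerate}

\end{document}
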